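# A direct completeness proof for labelled calculi of propositional team logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbero, Girlando, Müller and Yang gave labelled sequent calculi for four team logics. They proved completeness by eliminating cuts and simulating Hilbert systems already known to be complete. We prove the same theorem from the definitions, using one underivable branch, one short lemma on labels and one induction on formulas. Cut admissibility becomes a corollary. The proof also shows that intersection labels are unnecessary and that, after replacing one rule, infinitely many atoms can be allowed.

## 1. Previous results and what is new

Let $L$ be one of the logics InqB, PID, InqB$_\vee$, PID$_\vee$ over a finite nonempty set $\mathsf P$ of atoms. Let $\mathcal G(L)$ be its cut-free labelled calculus from [1], recalled in Section 2. The main theorem of [1] is the following.

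**Theorem 1** (Barbero, Girlando, Müller, Yang). *For every set $\Gamma\cup\{\varphi\}$ of $L$-formulas, $\Gamma\vdash\varphi$ in $\mathcal G(L)$ if and only if $\Gamma\models\varphi$.*

The only previous proof I know is the one in [1]. It uses:

1. the completeness of four Hilbert systems, imported from [2, 3, 4];
2. generalized initial sequents, and height-preserving substitution, weakening, inversion and contraction;
3. cut elimination, by a double induction;
4. two auxiliary rules for labels, a union-closure lemma, and the admissibility of modus ponens and of a flatness rule;
5. a derivation of every Hilbert axiom.

**The new proof**, which is all of Section 3, uses none of these and cites no theorem. It treats the four logics together and gives a stronger statement. Let $\mathcal G^-(L)$ be $\mathcal G(L)$ without intersection labels and their three rules.

**Theorem 2.** *For a sequent in which $\cap$ does not occur, validity, derivability in $\mathcal G(L)$ and derivability in $\mathcal G^-(L)$ are equivalent.*

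The rest of the paper is not needed for Theorems 1 and 2. Section 4 deduces the admissibility of cut, weakening and contraction for all sequents. Section 5 allows infinitely many atoms. Removing intersection labels and allowing infinitely many atoms are both listed as future work in [1, Section 7]. An appendix treats the terminating calculi of [1]. Our argument does not give the height bounds or the explicit cut-elimination procedure of [1], which are not part of Theorem 1.

**Credit.** Reading a countermodel off a saturated branch is the classical method of Hintikka and Schütte; see [5], and [6] for labelled calculi. Müller used it for related inquisitive calculi without tensor [7]. It is also used in [8, 9] and [1, Section 6] for different calculi whose labels are explicit finite sets, so that every subteam and every split already has a label.

In $\mathcal G(L)$ a label may be an unstructured variable. The difficulty is then to make every split of its team available to the right tensor rule. Lemma 4(ii) does this, and it makes the detour through flatness and cut unnecessary.

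## 2. Definitions

### Logics

Formulas of InqB are built from atoms and $\bot$ using $\wedge$, ⩔ and $\to$. PID adds the formulas ${=}(p)$, and the subscript $\vee$ adds the tensor $\vee$. We write $\neg\varphi$ for $\varphi\to\bot$.

A *team* is a set of valuations $s:\mathsf P\to\{0,1\}$. There are $n=2^{|\mathsf P|}$ valuations. A team $T$ satisfies:

- $p$ iff $s(p)=1$ for all $s\in T$;
- $\bot$ iff $T=\emptyset$;
- ${=}(p)$ iff all members of $T$ agree on $p$;
- $\varphi\wedge\psi$ iff it satisfies both, and $\varphi$ ⩔ $\psi$ iff it satisfies at least one;
- $\varphi\to\psi$ iff every subteam of $T$ that satisfies $\varphi$ satisfies $\psi$;
- $\varphi\vee\psi$ iff there is a *split* $T=R\cup S$ with $R\models\varphi$ and $S\models\psi$.

$\Gamma\models\varphi$ means that every team satisfying all of $\Gamma$ satisfies $\varphi$.

By an immediate induction, the empty team satisfies every formula and satisfaction passes to subteams. Intersecting $R$ and $S$ with $T$ therefore gives
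$$T\subseteq R\cup S,\quad R\models\varphi,\quad S\models\psi\quad\Longrightarrow\quad T\models\varphi\vee\psi. \tag{1}$$

### Sequents

There are countably infinitely many *singleton variables* $u,v,\dots$ and *team variables* $x,y,\dots$. *Labels* $\pi,\sigma,\tau$ are built from variables and $\emptyset$ using $\cup$ and, for the tensor logics, $\cap$.

We write a labelled formula in the antecedent as $+\pi{:}\varphi$, and one in the succedent as $-\pi{:}\varphi$. A *sequent* is then a finite multiset of *items* of the forms $\pi\subseteq\sigma$, $+\pi{:}\varphi$ and $-\pi{:}\varphi$.

An *interpretation* $I$ assigns teams to labels, assigns singletons to singleton variables, and respects $\emptyset$ and the set operations. It *realizes* the three kinds of item when, respectively,
$$I(\pi)\subseteq I(\sigma),\qquad I(\pi)\models\varphi,\qquad I(\pi)\not\models\varphi .$$
A *countermodel* of a sequent realizes all its items. A sequent is *valid* if it has no countermodel.

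### Rules

The table lists the rules of [1], read from conclusion to premises. A rule applies to any sequent containing its principal items. Each premise is obtained by adding the new items shown, and "or" separates the premises. Rules marked † delete their principal item. All other rules keep theirs.

The letter $a$ stands for an atom or $\bot$, and $\pi=\sigma$ abbreviates $\pi\subseteq\sigma,\ \sigma\subseteq\pi$.

| Rule | Principal items | New items |
|---|---|---|
| ax | $+v{:}p,\ -v{:}p$ | no premises |
| ax$_\bot$ | $+v{:}\bot$ | no premises |
| ax$_\emptyset$ | $v\subseteq\emptyset$ | no premises |
| at$_L$, $\bot_L$ | $+\pi{:}a,\ v\subseteq\pi$ | $+v{:}a$ |
| at$_R$ †, $\bot_R$ † | $-\pi{:}a$, with $\pi$ not a singleton variable | $v\subseteq\pi,\ -v{:}a$ |
| $\wedge_L$ † | $+\pi{:}\varphi\wedge\psi$ | $+\pi{:}\varphi,\ +\pi{:}\psi$ |
| $\wedge_R$ † | $-\pi{:}\varphi\wedge\psi$ | $-\pi{:}\varphi$ or $-\pi{:}\psi$ |
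| ⩔$_L$ † | $+\pi{:}\varphi$ ⩔ $\psi$ | $+\pi{:}\varphi$ or $+\pi{:}\psi$ |
| ⩔$_R$ † | $-\pi{:}\varphi$ ⩔ $\psi$ | $-\pi{:}\varphi,\ -\pi{:}\psi$ |
| $\to_L$ | $+\pi{:}\varphi\to\psi,\ \sigma\subseteq\pi$ | $-\sigma{:}\varphi$ or $+\sigma{:}\psi$ |
| $\to_R$ † | $-\pi{:}\varphi\to\psi$ | $x\subseteq\pi,\ +x{:}\varphi,\ -x{:}\psi$ |
| $=_L$ | $+\pi{:}{=}(p),\ u\subseteq\pi,\ v\subseteq\pi$ | $(+u{:}p,\ +v{:}p)$ or $(-u{:}p,\ -v{:}p)$ |
| $=_R$ † | $-\pi{:}{=}(p)$ | $u\subseteq\pi,\ v\subseteq\pi,\ +u{:}p,\ -v{:}p$ |
| rf | none | $\pi\subseteq\pi$ |
| tr | $\pi\subseteq\sigma,\ \sigma\subseteq\tau$ | $\pi\subseteq\tau$ |
| ur | none | $\pi_i\subseteq\pi_1\cup\pi_2$, for a chosen $i\in\{1,2\}$ |
| ul | $\pi\subseteq\tau,\ \sigma\subseteq\tau$ | $\pi\cup\sigma\subseteq\tau$ |
| cd | $v\subseteq\pi\cup\sigma$ | $v\subseteq\pi$ or $v\subseteq\sigma$ |
| sg | $\pi\subseteq v$ | $\pi\subseteq\emptyset$ or $v\subseteq\pi$ |
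| $\vee_L$ † | $+\pi{:}\varphi\vee\psi$ | $\pi\subseteq x\cup y,\ +x{:}\varphi,\ +y{:}\psi$ |
| $\vee_R$ | $-\pi{:}\varphi\vee\psi,\ \pi\subseteq\sigma\cup\tau$ | $-\sigma{:}\varphi$ or $-\tau{:}\psi$ |
| fin | none | $\pi=\emptyset$ or $\pi=v_1\cup\dots\cup v_n$ |
| il | none | $\pi_1\cap\pi_2\subseteq\pi_i$, for a chosen $i\in\{1,2\}$ |
| ir | $\pi\subseteq\sigma,\ \pi\subseteq\tau$ | $\pi\subseteq\sigma\cap\tau$ |
| dis | $\pi\subseteq\sigma\cup\tau$ | $\pi\subseteq(\pi\cap\sigma)\cup(\pi\cap\tau)$ |

Variables $u,v,v_i,x,y$ shown only in the last column are *eigenvariables*. They are distinct and occur neither in the conclusion nor in $\pi$. As in [1], if two principal inclusions coincide, one copy suffices.

$\mathcal G(L)$ has $=_L$ and $=_R$ exactly when $L$ has ${=}(p)$, and the last six rules exactly when $L$ has $\vee$. It has all the other rules. $\mathcal G^-(L)$ omits il, ir, dis and all labels containing $\cap$.

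Finally, $\Gamma\vdash\varphi$ means that, for some finite $\Gamma_0\subseteq\Gamma$ and some $x$, the following sequent is derivable:
$$\{+x{:}\psi \mid \psi\in\Gamma_0\}\cup\{-x{:}\varphi\}. \tag{2}$$

## 3. Proof of Theorems 1 and 2

### Soundness

The three axioms have no countermodel. For every other rule of $\mathcal G(L)$, a countermodel of the conclusion becomes a countermodel of some premise once the eigenvariables are suitably interpreted.

For $\vee_R$ this is (1). For the other logical rules it is the satisfaction clause, with the eigenvariables naming the witnesses. For fin it holds because a nonempty team can be listed, with repetitions, as $n$ valuations. The remaining rules are elementary facts about sets. Hence derivable sequents are valid.

### An underivable branch

Let $\Sigma$ be a $\cap$-free sequent that is underivable in $\mathcal G^-(L)$. We build a countermodel.

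**Lemma 3.** *$\Sigma$ is contained in a set $H$ of items with the following property. Whenever $H$ contains the principal items of a rule instance, it contains the new items of one of its premises, for some choice of eigenvariables. In particular, $H$ does not contain the principal items of an axiom.*

*Proof.* A *task* is a rule instance with its context and eigenvariables left unspecified. List the countably many tasks so that each occurs infinitely often.

Put $\Sigma_0=\Sigma$. If $\Sigma_k$ contains the principal items of the $k$-th task, carry the task out: choose fresh eigenvariables and let $\Sigma_{k+1}$ be an underivable premise. One exists because $\Sigma_k$ is underivable. Otherwise put $\Sigma_{k+1}=\Sigma_k$. Let $H$ consist of the items that occur in some $\Sigma_k$.

Suppose the principal items of a task lie in $H$. By the table, no *other* task can delete any of them. Since the task is listed infinitely often, it is eventually carried out. ∎

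### The countermodel

Write $\pi\le\sigma$ when the item $\pi\subseteq\sigma$ is in $H$. By rf, tr, ur and ul, this is a preorder in which $\pi\cup\sigma$ is a least upper bound of $\pi$ and $\sigma$. Define valuations $s_v$ and teams $I(\pi)$ by
$$s_v(p)=1\iff +v{:}p\in H,\qquad\qquad I(\pi)=\{s_v\mid v\le\pi\}.$$
By ax, $-v{:}p\in H$ implies $s_v(p)=0$. Moreover:

- $\pi\le\sigma$ implies $I(\pi)\subseteq I(\sigma)$, by transitivity.
- $I(\emptyset)=\emptyset$, by ax$_\emptyset$.
- $I(\pi\cup\sigma)=I(\pi)\cup I(\sigma)$, by cd and the first point.
- $I(v)=\{s_v\}$. Indeed, $u\le v$ implies $v\le u$ by sg and ax$_\emptyset$, and then $s_u=s_v$ by at$_L$.

So $I$ is an interpretation that realizes all inclusions in $H$.

The clauses for $\to$ and $\vee$ quantify over all subteams and splits, whereas the rules reach only those that $H$ describes by labels. The next lemma closes this gap.

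**Lemma 4 (naming).**

*(i) If $\emptyset\ne T\subseteq I(\pi)$, then $T=I(\sigma)$ for some $\sigma\le\pi$.*

*(ii) If $L$ has $\vee$ and $I(\pi)=S\cup T$, then $S=I(\sigma)$ and $T=I(\tau)$ for some $\sigma,\tau$ with $\pi\le\sigma\cup\tau$.*

*Proof.* (i) Since $T$ is finite, $T=\{s_{v_1},\dots,s_{v_k}\}$ with all $v_i\le\pi$. Take $\sigma=v_1\cup\dots\cup v_k$.

(ii) If $\pi\le\emptyset$, take $\sigma=\tau=\emptyset$. Otherwise fin gives $\pi\le v_1\cup\dots\cup v_n\le\pi$, so $I(\pi)=\{s_{v_1},\dots,s_{v_n}\}$. Let $\sigma$ be the union of the $v_i$ with $s_{v_i}\in S$, and $\tau$ the union of those with $s_{v_i}\in T$. An empty union is the label $\emptyset$. Then $I(\sigma)=S$ and $I(\tau)=T$. Every $v_i$ is below $\sigma\cup\tau$, and hence so is $\pi$. ∎

**Lemma 5 (truth).** *If $+\pi{:}\chi\in H$, then $I(\pi)\models\chi$. If $-\pi{:}\chi\in H$, then $I(\pi)\not\models\chi$.*

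*Proof.* We use induction on $\chi$, applying Lemma 3 to the rule for the given item. The cases $\wedge$ and ⩔ are immediate.

- **$+\pi{:}a$.** Every $v\le\pi$ has $+v{:}a\in H$. For $a=p$ this gives $I(\pi)\models p$. For $a=\bot$ there is no such $v$, by ax$_\bot$, so $I(\pi)=\emptyset$.
- **$-\pi{:}a$.** Some $v\le\pi$ has $-v{:}a\in H$; take $v=\pi$ if $\pi$ is a singleton variable. So $I(\pi)\neq\emptyset$, and $s_v(p)=0$ if $a=p$.
- **$+\pi{:}{=}(p)$.** For all $u,v\le\pi$, either premise of $=_L$ gives $s_u(p)=s_v(p)$.
- **$-\pi{:}{=}(p)$.** There are $u,v\le\pi$ with $s_u(p)=1$ and $s_v(p)=0$.
- **$+\pi{:}\varphi\to\psi$.** Let $T\subseteq I(\pi)$. If $T=\emptyset$, then $T\models\psi$. Otherwise take $\sigma$ from Lemma 4(i). Then $H$ contains $-\sigma{:}\varphi$ or $+\sigma{:}\psi$, so $T\not\models\varphi$ or $T\models\psi$.
- **$-\pi{:}\varphi\to\psi$.** For some $x\le\pi$, the subteam $I(x)$ satisfies $\varphi$ but not $\psi$.
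- **$+\pi{:}\varphi\vee\psi$.** For some $x,y$ we have $I(\pi)\subseteq I(x)\cup I(y)$, $I(x)\models\varphi$ and $I(y)\models\psi$. Apply (1).
- **$-\pi{:}\varphi\vee\psi$.** Given a split $I(\pi)=S\cup T$, take $\sigma,\tau$ from Lemma 4(ii). Then $H$ contains $-\sigma{:}\varphi$ or $-\tau{:}\psi$, so $S\not\models\varphi$ or $T\not\models\psi$. ∎

### Conclusion

Since $\Sigma\subseteq H$, the interpretation $I$ is a countermodel of $\Sigma$. So every valid $\cap$-free sequent is derivable in $\mathcal G^-(L)$, and hence in $\mathcal G(L)$. With soundness, this proves Theorem 2.

The sequent (2) is $\cap$-free, and it is valid exactly when $\Gamma_0\models\varphi$. If $\Gamma\models\varphi$, then $\Gamma_0\models\varphi$ for some finite $\Gamma_0\subseteq\Gamma$: for each of the finitely many teams that fail $\varphi$, choose a member of $\Gamma$ that it fails. Theorem 1 follows. ∎

## 4. Cut and the other structural rules

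Theorem 2 gives cut admissibility for $\cap$-free sequents at once, because cut preserves validity. This covers all sequents of the two tensor-free calculi. To cover sequents containing $\cap$, we let different points carry the same valuation.

An *$n$-model* consists of a set $W$ with $1\le|W|\le n$, a map $V$ from $W$ to valuations, and an interpretation $J$ of labels as subsets of $W$. Inclusions are evaluated in $W$, and $\pm\pi{:}\varphi$ is evaluated at the team $V[J(\pi)]$.

**Proposition 6.** *If $L$ has $\vee$, a sequent is derivable in $\mathcal G(L)$ if and only if no $n$-model realizes all its items.*

*Proof.* Soundness is as before, because the members, subteams and splits of $V[X]$ are exactly the images of those of $X\subseteq W$. The bound $|W|\le n$ justifies fin.

For an underivable sequent, run Section 3 with all labels and rules of $\mathcal G(L)$. The four listed properties of $I$ and Lemmas 3–5 hold with the same proofs, none of which requires $I$ to respect $\cap$.

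We saw that $\le$ is an equivalence relation on singleton variables and that equivalent variables have the same valuation. Let $W$ be the set of classes, and put
$$V([v])=s_v,\qquad J(\pi)=\{[v]\mid v\le\pi\}.$$
As before, $J$ is monotone, respects $\emptyset$ and $\cup$, and satisfies $J(v)=\{[v]\}$. It respects $\cap$ by il, ir and tr.

Every finite subset of $W$ has the form $J(\pi)$, and fin gives $|J(\pi)|\le n$. Hence $|W|\le n$. Finally $V[J(\pi)]=I(\pi)$, so this $n$-model realizes $H$ by Lemma 5. ∎

**Corollary 7** (first proved syntactically in [1]). *In each $\mathcal G(L)$, weakening, contraction and cut are admissible, and all rules are invertible.*

*Proof.* Derivability is equivalent to the absence of a countermodel, where we use $n$-models if $L$ has $\vee$. A countermodel of the conclusion of a weakening, contraction or cut is a countermodel of one of its premises. A countermodel of a premise of a rule in the table is a countermodel of its conclusion; for $\vee_L$, use (1). ∎

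The restriction on $\cap$ in Theorem 2 is necessary. For $\mathsf P=\{p\}$, the sequent $+u{:}p,\ +v{:}p,\ u\cap v\subseteq\emptyset$ is valid. It is underivable, because a 2-model with $p$ true at both points realizes it.

## 5. Infinitely many atoms

The completeness proof in Section 3 uses fin only in Lemma 4(ii). A rule that does not depend on the size of $\mathsf P$ can take its place. Let $\mathcal G^{\mathrm s}(L)$ be $\mathcal G^-(L)$ with fin, when present, replaced by the following rule, in which $x,y$ are eigenvariables.

| Rule | Principal items | New items |
|---|---|---|
| split | none | $\pi=x\cup y,\ +x{:}p,\ +y{:}\neg p$ |

**Theorem 8.** *Let $\mathsf P$ be any nonempty set. A $\cap$-free sequent is derivable in $\mathcal G^{\mathrm s}(L)$ if and only if it is valid. For every set $\Gamma\cup\{\varphi\}$ of $L$-formulas, $\Gamma\vdash\varphi$ in $\mathcal G^{\mathrm s}(L)$ if and only if $\Gamma\models\varphi$.*

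*Proof.* The new rule is sound: divide $I(\pi)$ according to the value of $p$.

Given an underivable sequent, run Section 3 using only formulas over its finite set $Q$ of atoms. Every $s_v$ vanishes outside $Q$, so every $I(\pi)$ is finite. Lemma 4(i) therefore holds, and so does Lemma 5 for tensor-free formulas. It remains to prove Lemma 4(ii), which we do by induction on $|I(\pi)|$.

Suppose $|I(\pi)|\le1$. Take $\sigma=\pi$ if $S=I(\pi)$, and $\sigma=\emptyset$ otherwise. Choose $\tau$ likewise. At least one of them is $\pi$, so $\pi\le\sigma\cup\tau$.

Otherwise two members of $I(\pi)$ differ at some $p\in Q$. The rule split gives $\pi\le x\cup y\le\pi$ with $I(x)\models p$ and $I(y)\models\neg p$. So $I(x)$ and $I(y)$ are proper subsets of $I(\pi)$ whose union is $I(\pi)$. Restrict the split $(S,T)$ to each of them. By induction, the two restricted splits are named by labels with $x\le\sigma_1\cup\tau_1$ and $y\le\sigma_2\cup\tau_2$. Take $\sigma=\sigma_1\cup\sigma_2$ and $\tau=\tau_1\cup\tau_2$. This proves the first assertion.

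The second assertion follows from compactness, for which we give the standard argument. Whether $T\models\psi$ depends only on the set of restrictions of members of $T$ to any set containing the atoms of $\psi$. This holds by induction on $\psi$, since subteams and splits of the restricted team lift to $T$.

Suppose no finite $\Gamma_0\subseteq\Gamma$ entails $\varphi$. Let $m=2^k$, where $\varphi$ has $k$ atoms. For finite $\Gamma_0\subseteq\Gamma$, let $C(\Gamma_0)$ be the set of $m$-tuples of valuations whose team satisfies $\Gamma_0$ and fails $\varphi$.

This set is nonempty: take any team satisfying $\Gamma_0$ and failing $\varphi$, and keep one member for each restriction to the atoms of $\varphi$. It is closed in the compact space $(\{0,1\}^{\mathsf P})^m$, since membership depends on finitely many coordinates. Also $C(\Gamma_0)\cap C(\Gamma_1)=C(\Gamma_0\cup\Gamma_1)$. So all these sets have a common point, and $\Gamma\not\models\varphi$. ∎

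## Appendix. The terminating calculi

For finite $\mathsf P$, [1, Section 6] also gives complete calculi $\mathcal G^\star(L)$ with terminating proof search. The usual tableau argument (compare [8]) proves this without loop checking.

Labels are now finite sets of variables, and $v$ abbreviates $\{v\}$. An interpretation maps variables to valuations and labels to their images. There are no inclusion items. Provability is defined by (2), with $x$ replaced by a label of size $n$.

The rules are ax, ax$_\bot$, those for $\wedge$ and ⩔, and those below for the connectives of $L$. An unmarked rule has one *instance* for each parameter value. A † rule has one *premise* for each parameter value.

| Principal item | Parameter | New items |
|---|---|---|
| $+\pi{:}a$ | $v\in\pi$ | $+v{:}a$ |
| $-\pi{:}a$ †, with $\pi$ not a singleton | $v\in\pi$ | $-v{:}a$ |
| $+\pi{:}\varphi\to\psi$ | $\sigma\subseteq\pi$ | $-\sigma{:}\varphi$ or $+\sigma{:}\psi$ |
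| $-\pi{:}\varphi\to\psi$ † | $\sigma\subseteq\pi$ | $+\sigma{:}\varphi,\ -\sigma{:}\psi$ |
| $+\pi{:}\varphi\vee\psi$ † | $\sigma\cup\tau=\pi$ | $+\sigma{:}\varphi,\ +\tau{:}\psi$ |
| $-\pi{:}\varphi\vee\psi$ | $\sigma\cup\tau=\pi$ | $-\sigma{:}\varphi$ or $-\tau{:}\psi$ |
| $+\pi{:}{=}(p)$ | $u,v\in\pi$ | $(+u{:}p,\ +v{:}p)$ or $(-u{:}p,\ -v{:}p)$ |
| $-\pi{:}{=}(p)$ † | $u,v\in\pi$ | $+u{:}p,\ -v{:}p$ |

Call the items $\pm v{:}a$ *literals*. To *expand* any other item $E$, apply its † rule if it has one. Otherwise apply all the finitely many instances of its rule in succession on all resulting branches, and ignore that occurrence of $E$ from then on.

The members, subteams and splits of $I(\pi)$ are exactly the images of those of $\pi$. Hence the rules are sound, and $I$ realizes $E$ if and only if it realizes all the new items at some leaf of the expansion.

An expansion replaces $E$ by finitely many items, each of which is a literal or has a shorter formula. Repeated expansion therefore terminates, by well-foundedness of the multiset ordering and König's lemma.

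If all final leaves are axioms, we have a derivation. Otherwise choose a leaf that is not an axiom, and set $I(v)(p)=1$ exactly when $+v{:}p$ occurs in it. This realizes the literals of that leaf. Going back through the expansions, it realizes the root. So the procedure finds a derivation of every valid sequent.

A label of size $n$ can denote any nonempty team, and the empty team satisfies every formula. Thus $\Gamma\vdash\varphi$ in $\mathcal G^\star(L)$ if and only if $\Gamma\models\varphi$, as at the end of Section 3. ∎
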